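# Interpolation and overconvergence of all Maass–Shimura operators on μ-ordinary Igusa varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe integrated the operator θ on p-adic modular forms to an action of $\widehat{\mathbb G}_m$, which interpolates the powers of θ. Graham, van Hoften and Howe extended this to the first-order Maass–Shimura operators on μ-ordinary Igusa varieties of Hodge type. We interpolate the whole algebra of Maass–Shimura operators on these varieties, including determinant and Pfaffian operators that are not polynomials in first-order ones, and we determine its spectrum. We also show that the interpolated operators act on nearly overconvergent forms, without assuming that the ordinary locus is non-empty.

## 1. Introduction

Let $p>2$, $k=\overline{\mathbb F}_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius σ. Let $C$ be the completed algebraic closure of $K$, with $|p|=1/p$.

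Fix a Shimura datum of Hodge type whose group has a reductive model $G$ over $\mathbb Z_p$. Let $\mathrm{Sh}/W$ be the integral canonical model with level $G(\mathbb Z_p)$ at $p$ and sufficiently small level away from $p$. Let $\mathfrak S$ be the μ-ordinary locus in its p-adic completion. Let $\mathfrak I\to\mathfrak S$ be Mantovan's Igusa tower, with Galois group Γ. For an open $\mathfrak S'\subset\mathfrak S$, the Banach space of p-adic automorphic forms over $\mathfrak S'$ is
$$\mathbb V=\mathbb V^\circ[1/p],\qquad \mathbb V^\circ=\mathcal O\big(\mathfrak I|_{\mathfrak S'}\widehat\otimes\,\mathcal O_C\big).$$

Let $\mathfrak u$ be the abelian nilradical attached to the Hodge cocharacter μ. Let $N$ be the centralizer of μ in the unipotent radical attached to the Newton cocharacter; conventions are fixed in §2. The algebra of Maass–Shimura operators on $\mathfrak I$ is
$$\mathcal D=S^N,\qquad S=\operatorname{Sym}(\mathfrak u_C).$$
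Each $Q\in\mathcal D$ acts on $\mathbb V$ by a differential operator $\Theta_Q$.

### 1.1. Previous results

For the modular curve, $\mathcal D=C[\theta]$. Howe [Ho, Theorem A] integrated θ to an action of $\widehat{\mathbb G}_m$. This is equivalent to an action of $\mathrm{Cont}(\mathbb Z_p,\mathbb Z_p)$, first found by Gouvêa. Graham, Pilloni and Rodrigues Jacinto [GPR], improving on Andreatta–Iovita [AI], showed that locally analytic functions of θ act on nearly overconvergent modular forms. Eischen and Mantovan [EM] interpolated certain operators for unitary groups in the μ-ordinary setting.

The strongest results I know are those of Graham, van Hoften and Howe [GHH], for data of Hodge type.

1. They construct the action of $\mathcal D$ on $\mathbb V$.
2. They integrate the first-order operators $\mathfrak u^N$ to an action of a formal group. This interpolates the subalgebra $\operatorname{Sym}(\mathfrak u_C^N)\subset\mathcal D$, which is proper in general.
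3. When the ordinary locus is non-empty, they extend the interpolation to nearly overconvergent forms. They leave a μ-ordinary generalization as a conjecture.

We remove the restriction to first-order generators in (2) and the ordinarity hypothesis in (3).

### 1.2. Results

In §3 we write down a p-divisible formal group $H$ with Lie algebra $\mathfrak u$. We do not need it to act on $\mathfrak I$. Differentiating characters identifies $T_pH^\vee$ with a compact $\mathbb Z_p$-submodule $\Lambda\subset\mathfrak u_C^*$. For $R\in S$ put $|R|_\Lambda=\max_{\xi\in\Lambda}|R(\xi)|$, and let $\|R\|_H$ be the norm of $R$ as an invariant differential operator on $H$.

**Theorem A.** *Let $\mathfrak S'$ be non-empty and affine, and let $Q\in\mathcal D$.*

1. *The spectral radius of $\Theta_Q$ on $\mathbb V$ is $\lim_n\|\Theta_Q^n\|^{1/n}=|Q|_\Lambda$.*
2. *If the datum is not of Pfaffian type, or if $Q\in\operatorname{Sym}(\mathfrak u_C^N)$, then $\|\Theta_Q\|=\|Q\|_H$.*

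Pfaffian type is defined in §4. It requires a factor of type $D_n$ with $n\ge4$ even. Part (2) determines all congruences between the operators it covers. In particular, outside Pfaffian type, the completion of $\{Q\in\mathcal D:\|Q\|_H\le1\}$ acts on $\mathbb V^\circ$. For the modular curve this completion is $\mathrm{Cont}(\mathbb Z_p,\mathcal O_C)$. The formal group actions of [Ho] and [GHH] correspond to the case $Q\in\operatorname{Sym}(\mathfrak u_C^N)$; see §5.1.

Let $X=\operatorname{Spec}\mathcal D$, and let $\Sigma\subset X(C)$ be the image of Λ. Let $\mathcal O(\Sigma)$ be the algebra of germs of analytic functions along Σ in the Berkovich space $X^{\rm an}$, with its inductive limit topology. A germ is given by convergent power series in generators of $\mathcal D$, on finitely many disjoint polydiscs covering Σ. For the modular curve, $\mathcal O(\Sigma)=C^{\rm la}(\mathbb Z_p,C)$.

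**Theorem B.** *For every open $\mathfrak S'$, the action of $\mathcal D$ extends uniquely to a continuous homomorphism from $\mathcal O(\Sigma)$ to the Banach algebra $\operatorname{End}(\mathbb V)$. It is Γ-equivariant. If $\mathfrak S'$ is non-empty and affine, Σ is the smallest compact subset of $X(C)$ for which such an extension exists.*

For example, suppose $|Q|_\Lambda=1$, and let $e_Q\in\mathcal O(\Sigma)$ be the indicator function of $\{|Q|=1\}$. Choose $q$ prime to $p$ with $|Q^q-1|<1$ on this part of Σ. The binomial series then extends $n\mapsto e_Q\Theta_Q^n$ continuously to $n\in\mathbb Z/q\times\mathbb Z_p$.

Let $\mathcal P\to\mathrm{Sh}$ be the de Rham torsor and put $Y=\mathcal P/N$. There is a canonical map $s:\mathfrak I\to\widehat Y$, constructed in [GHH] and recalled in §2. Let $\mathcal K\subset Y_C^{\rm an}$ be the compact image of its generic fibre. Define the nearly overconvergent forms by
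$$\mathcal N^\dagger=\varinjlim_{\mathcal U}\mathcal O(\mathcal U),$$
where $\mathcal U$ runs over the compact strictly analytic domains that are neighbourhoods of $\mathcal K$. In the ordinary case $N=1$, and this is the space of [GHH], formed over $C$. As there, no condition is imposed at the boundary.

**Theorem C.** *The action of $\mathcal D$ on $\mathcal N^\dagger$ extends uniquely to an action of $\mathcal O(\Sigma)$ that is continuous in the following sense. For each affinoid neighbourhood $X'$ of Σ and each $\mathcal U$, the action is given by a bounded bilinear map*
$$\mathcal O(X')\times\mathcal O(\mathcal U)\to\mathcal O(\mathcal U')$$
*for some smaller neighbourhood $\mathcal U'$ of $\mathcal K$. The action is Γ-equivariant and compatible with $s^*:\mathcal N^\dagger\to\mathbb V$.*

When the ordinary locus is empty, Theorem C goes beyond [GHH] even for first-order operators.

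**Example.** Take a unitary similitude group with signatures $(2,2)$ and $(1,3)$ over a real quadratic field. Suppose $p$ is inert in that field and splits in the CM extension. In the first factor,
$$Q=e_{13}e_{24}-e_{14}e_{23}$$
is $N$-invariant, but the linear invariants are spanned by $e_{13}$ and $e_{14}$. So $Q\notin\operatorname{Sym}(\mathfrak u_C^N)$. We check in §3 that $Q(\Lambda)=\Omega\,\mathbb Z_{p^2}$, where Ω is a Lubin–Tate period. Hence every $\mathbb Q_{p^2}$-locally analytic function on $\mathbb Z_{p^2}$ can be evaluated at $\Omega^{-1}\Theta_Q$, on both $\mathbb V$ and $\mathcal N^\dagger$.

### 1.3. Method

Operator norms can be computed at canonical lifts. Outside Pfaffian type, invariant theory shows that the operators there only differentiate along a subspace of the deformation space which is a formal group. Such subgroups are familiar from the Serre–Tate theory of Moonen [Mo] and Shankar–Zhou [SZ]; we construct them directly. For Pfaffians we first fix a central character, as in Kirillov's orbit method.

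Overconvergence comes from a commutator estimate in $U(\mathfrak g)$. Only its last step, Lemma 7.3, follows the approach of [AI] and [GPR].

## 2. The operators in local coordinates

### 2.1. Notation

Let $\mathcal V$ be the first de Rham cohomology of the abelian scheme over Sh, with its connection ∇ and horizontal tensors. The group $G$ is the stabilizer of the corresponding tensors on a $\mathbb Z_p$-lattice $L$.

Fix a maximal torus and a Borel subgroup containing it, both over $\mathbb Z_p$. Take μ antidominant, with weights $0,1$ on $L_W$ and with $\mathrm{Fil}^1$ the weight one part. Let $P$ be the stabilizer of $\mathrm{Fil}^1$. Let ν be the sum of the σ-conjugates of μ, and put
$$\Phi_\mu=\{\alpha:\langle\alpha,\mu\rangle=-1\},\qquad 
\Phi_\nu=\{\alpha:\langle\alpha,\nu\rangle<0\}=\bigcup_i\sigma^i\Phi_\mu .$$

Let $U_\mu$, $U_\nu$ and $N$ be the unipotent groups with roots $\Phi_\mu$, $\Phi_\nu$ and $\Phi_\nu\setminus\Phi_\mu$. Write $\mathfrak u$, $\mathfrak u_\nu$ and $\mathfrak n$ for their Lie algebras. Then $U_\nu=U_\mu\rtimes N$ and $N=U_\nu\cap P$. The centralizer $M$ of ν centralizes μ, and $\Gamma=M(\mathbb Z_p)$.

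The group $N$ is the unipotent radical of a parabolic subgroup of the centralizer of μ. Hence $\mathcal D$ is finitely generated [Gr].

Choose generators $e_\alpha$ of the root spaces over $W$ with $\sigma e_\alpha=e_{\sigma\alpha}$. The μ-ordinary Dieudonné module is $(L_W,\varphi_0)$, with $\varphi_0=\sigma\circ\mu(p)$. Its slope filtration is the increasing filtration by ν-weights. The subgroup of $G$ preserving this filtration and acting trivially on its graded pieces is $U_\nu$.

### 2.2. Geometric inputs

We use three known facts.

**(F1)** ([Ki], [GHH, §1.2].) The frames $\beta:L_W\otimes\mathcal O\cong\mathcal V$ respecting tensors and Hodge filtrations form a $P$-torsor $\mathcal P$. The form $\omega=\beta^{-1}\nabla\beta$ identifies the tangent bundle of $\mathcal P/W$ with $\mathfrak g\otimes\mathcal O$. This gives a Lie algebra action of $\mathfrak g$ on $\mathcal O_{\mathcal P}$, compatible with the action of $P$.

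**(F2)** ([Ma], [Wo], [DvH], [GHH].) The tower $\mathfrak I\to\mathfrak S$ is a profinite étale Γ-torsor. Its $k$-points are pairs $(x,\beta_x)$, where $\beta_x$ is a tensor-preserving isomorphism from $(L_W,\varphi_0)$ to the Dieudonné module at $x$. Over $\mathfrak I$, the bundle $\mathcal V$ has a horizontal slope filtration by subbundles and a horizontal trivialization $\operatorname{gr}L_W\otimes\mathcal O\cong\operatorname{gr}\mathcal V$. At a $W$-point lifting $(x,\beta_x)$, both are induced by $\beta_x$.

**(F3)** ([Fa, §7], [Ki, §§1.5, 2.3].) Put
$$W[[t]]=W[[t_\alpha:\alpha\in\Phi_\mu]],\qquad \sigma(t_\alpha)=t_\alpha^p,\qquad \mathbf t=\sum t_\alpha e_\alpha .$$
For $(x,\beta_x)\in\mathfrak I(k)$, the completed local ring of Sh at $x$ can be identified with $W[[t]]$ so that the following holds. There is a frame $\beta_0\in\mathcal P(W[[t]])$, equal to $\beta_x$ at $t=0$, in which Frobenius is $\exp(-\mathbf t)\circ(\varphi_0\otimes\sigma)$.

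### 2.3. Period coordinates

Let $\phi$ be conjugation by $\varphi_0\otimes\sigma$. Thus $\phi(ce_\alpha)=p^{\langle\alpha,\mu\rangle}\sigma(c)e_{\sigma\alpha}$.

Write the horizontal frame over $K[[t]]$ extending $\beta_x$ as $\beta_0g^{-1}$. Frobenius preserves horizontal sections, so $g=\phi(g)\exp(\mathbf t)$. Since $g(0)=1$, iteration (Dwork's trick) gives the $t$-adically convergent product
$$g=\cdots\exp(\phi^2\mathbf t)\exp(\phi\mathbf t)\exp(\mathbf t)\in U_\nu(K[[t]]).\tag{2.1}$$
Factor $g=\exp(y)n$, with $y=\sum_{\alpha\in\Phi_\mu}y_\alpha e_\alpha$ and $n\in N(K[[t]])$. Then $y_\alpha\equiv t_\alpha \bmod (t)^2$, so $K[[t]]=K[[y]]$. The series $y_\alpha$ do not depend on $(x,\beta_x)$.

We now recall the construction of $\Theta_Q$ from [GHH] and compute it in these coordinates. Let $\mathfrak T\subset\mathcal P\times_{\rm Sh}\mathfrak I$ be the closed locus of frames respecting the slope filtration and the trivialization of its graded pieces. It is a pseudo-torsor under $U_\nu\cap P=N$.

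The horizontal frame respects these horizontal structures, and $g\in U_\nu$. Hence $\beta_0$ respects them over $K[[t]]$, and therefore over $W[[t]]$. Modulo any power of $p$, the space $\mathfrak T$ descends to a finite level of the tower, where it has sections over the completed local rings at all closed points. It is therefore flat and surjective, hence an $N$-torsor. The projection $\iota:\mathfrak T\to\widehat{\mathcal P}$ induces the map $s:\mathfrak I\to\widehat Y$.

The form $\iota^*\omega$ takes values in $\mathfrak u_\nu$. On frames $\beta_0h$, with $h\in N$, it equals $(gh)^{-1}d(gh)$. Since $g\equiv1+\mathbf t \bmod (t)^2$, it trivializes the tangent bundle of $\mathfrak T$. Thus $\mathfrak u_\nu$ acts on $\mathcal O_{\mathfrak T}$, and $\iota^*$ is equivariant.

An element $Q\in\mathcal D\subset U(\mathfrak u_{\nu,C})$ preserves $N$-invariant functions. This defines $\Theta_Q$ on $\mathbb V$, and likewise on functions on $Y_C$. We have $\gamma\Theta_Q\gamma^{-1}=\Theta_{\gamma Q}$ for $\gamma\in\Gamma$.

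In the coordinate $gh=\exp(y)n'$, the vector fields are left invariant. For $v\in\mathfrak u$,
$$\exp(y)\,n'\exp(\epsilon v)=\exp\big(y+\epsilon\operatorname{Ad}(n')v\big)\,n'.$$
Since $\operatorname{Ad}(n')Q=Q$, we obtain
$$\Theta_Qf=Q(\partial_y)f\quad\text{in } C[[t]].\tag{2.2}$$
Here $Q(\partial_y)$ means that $e_\alpha$ is replaced by $\partial/\partial y_\alpha$.

### 2.4. Operator norms

For any $R\in S$, invariant or not, define
$$\|R\|=\max_{\mathbf m}\big|(R(\partial_y)t^{\mathbf m})(0)\big|.$$
Only multi-indices with $|\mathbf m|\le\deg R$ contribute.

**Proposition 2.1.** *Let $Q\in\mathcal D$, and let $\mathfrak S'$ be non-empty and affine. The operator norms of $\Theta_Q$ on $\mathbb V$ and of $Q(\partial_y)$ on $\mathcal O_C[[t]][1/p]$ both equal $\|Q\|$. Consequently $\|\gamma Q\|=\|Q\|$ for $\gamma\in\Gamma$, and*
$$\|RQ\|\le\|R\|\,\|Q\|\qquad(R\in S).\tag{2.3}$$

*Proof.* The ring $\mathbb V^\circ/\mathfrak m_C\mathbb V^\circ$ is a union of smooth $k$-algebras along finite étale covers. A nonzero element is therefore nonzero at some $k$-point of $\mathfrak I$. So the norm of $f\in\mathbb V$ is the maximum of its absolute values at the lifts $t=0$ of these points. Applying this to $\Theta_Qf$ and using (2.2) gives $\|\Theta_Q\|\le\|Q\|$.

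At any one point, the expansion map $\mathbb V^\circ\to\mathcal O_C[[t]]/(t)^j$ is surjective for all $j$, because $\mathfrak S'$ is smooth and affine. The operator $Q(\partial_y)$ is $t$-adically continuous on $C[[t]]$. So it preserves $\mathcal O_C[[t]][1/p]$, with norm at most $\|\Theta_Q\|$. This norm is at least $\|Q\|$, by evaluation at $0$.

Finally, Γ acts isometrically on $\mathbb V$, and (2.3) follows by applying $Q(\partial_y)$ first. ∎

## 3. The formal group

Let $\mathrm{pr}_{\mathfrak u}$ and $\mathrm{pr}_{\mathfrak n}$ be the projections of $\mathfrak u_\nu=\mathfrak u\oplus\mathfrak n$. The additive analogue of (2.1) is
$$\ell(t)=\mathrm{pr}_{\mathfrak u}\sum_{i\ge0}\phi^i(\mathbf t)\in\mathfrak u\otimes K[[t]].$$
For $\xi\in\mathfrak u_C^*$ put $E_\xi=\exp\langle\xi,\ell\rangle$, and define
$$\Lambda=\{\xi\in\mathfrak u_C^*: E_\xi\in\mathcal O_C[[t]]\}.$$

**Lemma 3.1.**

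1. *The series ℓ is the logarithm of a p-divisible formal group $H/W$ of height $|\Phi_\nu|$.*
2. *The module $\Lambda\cong T_pH^\vee$ is compact and Γ-stable. It does not grow if $C$ is replaced by a complete extension.*
3. *Both $H$ and Λ are products over the σ-orbits in $\Phi_\nu$. For an orbit $\{\sigma^i\alpha\}$ of size $f$, the factor of Λ is free of rank one over $\mathbb Z_{p^f}$, where $a$ acts on the coordinate indexed by $\sigma^i\alpha$ through $\sigma^i(a)$.*

*Proof.* For $\alpha\in\Phi_\mu$, let $d_\alpha\ge1$ be least with $\alpha^+=\sigma^{d_\alpha}\alpha\in\Phi_\mu$. The $\sigma^d$-semilinear map $\pi_d=\mathrm{pr}_{\mathfrak u}\phi(\mathrm{pr}_{\mathfrak n}\phi)^{d-1}$ sends $e_\alpha$ to $p^{-1}e_{\alpha^+}$ if $d=d_\alpha$, and to $0$ otherwise. The definition of ℓ gives
$$\ell=\mathbf t+\sum_{d\ge1}\pi_d(\ell),\qquad p\,\ell(t)=p\,\mathbf t+\ell(t'),\quad\text{where } t'_{\alpha^+}=t_\alpha^{p^{d_\alpha}}.$$
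Hazewinkel's functional equation lemma [Ha, §10.2] applies to the first equation. It gives three conclusions.

- The group law $\ell^{-1}(\ell(t)+\ell(\tilde t))$ is integral.
- If $\tilde\ell(0)=0$ and $\tilde\ell-\sum\pi_d(\tilde\ell)$ is integral, then $\ell^{-1}\circ\tilde\ell$ is integral.
- For integral series $a,b$ without constant term, $\ell(a)\equiv\ell(b) \bmod p$ implies $a\equiv b \bmod p$.

The first conclusion defines $H$. The third gives $[p](t)\equiv t' \bmod p$. So $H$ is p-divisible, of height $\sum d_\alpha=|\Phi_\nu|$. The series ℓ splits according to σ-orbits, and each factor of $H$ has height equal to the size of its orbit.

The integral $E_\xi$ are exactly the homomorphisms $H\to\widehat{\mathbb G}_m$. By Cartier duality [Ta], over any complete algebraically closed extension $C'$ of $C$ they form the module $\varprojlim H^\vee[p^n](C')$. It is free over $\mathbb Z_p$ of rank equal to the height, and is independent of $C'$.

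Let $a$ be a $W$-linear endomorphism of $\mathfrak u_\nu$ that commutes with σ and preserves $\mathfrak u$ and $\mathfrak n$. It commutes with each $\pi_d$. By the second conclusion, $\ell^{-1}(a\ell)$ is an endomorphism of $H$, so the transpose of $a$ preserves Λ. This applies to Γ and to the stated action of $\mathbb Z_{p^f}$. Comparing ranks gives (3). ∎

In the example of §1, the orbits of the roots $13$ and $14$ have size two and lie in $\Phi_\mu$. The Artin–Hasse exponential shows that $(1,1)$ lies in the corresponding factor of Λ. It generates that factor, since elements of Λ have integral coordinates. The orbits of $23$ and $24$ meet $\Phi_\mu$ once, and give the Lubin–Tate logarithm $\sum_jp^{-j}t^{p^{2j}}$. Their factors are $\Omega\mathbb Z_{p^2}$, with Ω as in [ST]. Hence $Q(\Lambda)=\Omega\mathbb Z_{p^2}$.

Define $b_{\mathbf m}\in\operatorname{Sym}(\mathfrak u_K)$ by $\exp(\ell(t))=\sum b_{\mathbf m}t^{\mathbf m}$, with the exponential taken in $S[[t]]$. By Taylor's formula, $f\mapsto(b_{\mathbf m}(\partial_\ell)f)(0)$ extracts the coefficient of $t^{\mathbf m}$. Translation invariance gives
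$$\|R\|_H=\max_{\mathbf m}\big|(R(\partial_\ell)t^{\mathbf m})(0)\big| .$$
Thus the $b_{\mathbf m}$ form an orthonormal basis of $S$ for the submultiplicative norm $\|\cdot\|_H$.

A *bounded character* of a normed $C$-algebra will mean a $C$-algebra map χ to a complete extension of $C$ with $|\chi(\cdot)|\le\|\cdot\|$. The spectral radius of an element is the maximum of its absolute values under bounded characters [Be, Theorem 1.3.1].

**Lemma 3.2.** *The bounded characters of $(S,\|\cdot\|_H)$ are the evaluations at points of Λ. Hence $\lim_n\|R^n\|_H^{1/n}=|R|_\Lambda$.*

*Proof.* A character is evaluation at some ξ over an extension of $C$. It is bounded exactly when $|b_{\mathbf m}(\xi)|\le1$ for all $\mathbf m$, that is, when $E_\xi$ is integral. Apply Lemma 3.1(2). ∎

For a σ-stable set $\Psi\subset\Phi_\nu$, write $H_\Psi$ and $\Lambda_\Psi$ for the corresponding factors, and put $S_\Psi=C[e_\alpha:\alpha\in\Psi\cap\Phi_\mu]$. Lemma 3.2 holds equally for $S_\Psi$ and $\Lambda_\Psi$. Call Ψ *commutative* if no two of its elements sum to a root.

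**Lemma 3.3.** *Let Ψ be σ-stable and commutative. Over $K$, the formal subspaces $\{t_\alpha=0:\alpha\notin\Psi\}$ and $\{y_\alpha=0:\alpha\notin\Psi\}$ coincide, and $y=\ell$ on them. Consequently $\|R\|=\|R\|_H$ for $R\in S_\Psi$.*

*Proof.* On the first subspace the elements $\phi^i\mathbf t$ lie in the abelian Lie algebra with roots Ψ. Hence (2.1) becomes
$$g=\exp(\ell)\exp\Big(\mathrm{pr}_{\mathfrak n}\sum_i\phi^i\mathbf t\Big).$$
So $y=\ell$ there, and the first subspace lies in the second. Both are smooth of the same dimension, so they coincide. For $R\in S_\Psi$, the values $(R(\partial_y)f)(0)$ and $(R(\partial_\ell)f)(0)$ depend only on the restriction of $f$ to this subspace. They are therefore equal. ∎

## 4. Invariant polynomials

Call a node of the Dynkin diagram *marked* if its simple root lies in $\Phi_\nu$. A marked node has coefficient at most one in every positive root, since the $\sigma^i\mu$ are minuscule. The set $\Phi_\nu$ consists of the positive roots involving some marked node.

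Let $Z\subset\Phi_\nu$ consist of the roots involving all marked nodes of their component. This set is σ-stable, and its root spaces are central in $\mathfrak u_\nu$. They span the centre over $C$. Indeed, their span is $M$-stable, and an $M$-highest weight vector of the centre is a highest root vector of $\mathfrak g$. Thus
$$S_Z=\operatorname{Sym}(\mathfrak u_C^N)\subset\mathcal D .$$

Every $\sigma^i\mu$ has weights $0,1$ on the faithful representation $L_W$. So each simple factor has a nontrivial irreducible representation on which the fundamental coweight of every marked node has just two weights. By the Satake–Deligne classification [De, Table 1.3.9], each component satisfies one of the following.

- **(a)** It has at most one marked node.
- **(b)** It has type $A_{n-1}$ and at least two marked nodes.
- **(c)** It has type $D_n$, $n\ge4$, and the marked nodes are the two spin nodes, after relabelling if $n=4$.

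We say that the datum is *of Pfaffian type* if (c) occurs with $n$ even.

For $\zeta\in\Lambda_Z$ and $Q\in S$, let $Q_\zeta$ be the result of substituting $e_\alpha=\zeta(e_\alpha)$ for all $\alpha\in Z\cap\Phi_\mu$.

**Proposition 4.1.** *There is a σ-stable commutative set Ψ, with $Z\subset\Psi\subset\Phi_\nu$, having the following properties.*

1. *If the datum is not of Pfaffian type, then $\mathcal D\subset S_\Psi$.*
2. *In general, every Γ-orbit in $\Lambda_Z$ contains a point ζ such that $Q_\zeta\in S_\Psi$ for all $Q\in\mathcal D$.*

We call a point ζ as in (2) *good*.

*Proof.* The algebra $\mathcal D$ is the tensor product of the invariant algebras of the components. We define Ψ in each component using only its marked diagram, which makes Ψ σ-stable. The assertions about invariants need checking only in the components where μ is nontrivial. Call these *active*.

**Case (a).** Take $\Psi=Z=\Phi_\nu$.

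**Case (b).** Number the nodes $1,\dots,n-1$. Let $b$ be the maximum of $\min(a,n-a)$ over marked nodes $a$. Let Ψ consist of the positive roots involving every marked node that attains this maximum. It is commutative, it contains $Z$, and its span is $M$-stable. It also contains the upper right $b\times b$ corner
$$\{\epsilon_i-\epsilon_j:\ i\le b,\ j>n-b\}.$$

In an active component, $\mathfrak u$ is the upper right $a\times(n-a)$ block for some marked $a$. The $M$-module $S^N$ is generated by its highest weight vectors. These are highest weight vectors of $S$ for $\mathrm{GL}_a\times\mathrm{GL}_{n-a}$. By the Cauchy decomposition, they are multiples of monomials in the upper right corner minors of sizes $1,\dots,\min(a,n-a)$. These minors lie in $S_\Psi$, which is $M$-stable. Hence $S^N\subset S_\Psi$.

**Case (c).** Here
$$Z=\{\epsilon_i+\epsilon_j:i<j<n\},\qquad \Phi_\nu\setminus Z=\{\epsilon_i\pm\epsilon_n:i<n\}.$$
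The corresponding factor of $M$ has type $A_{n-2}$. Let $E$ be its standard representation, with weight basis $w_1,\dots,w_{n-1}$. In an active component, $\mathfrak u=E\oplus\bigwedge^2E$ and $\mathfrak n=E$. The bracket between the two copies of $E$ is the wedge product.

Let ζ be any alternating form on $E_C$ and let $Q\in S^N$. Then $Q_\zeta\in\operatorname{Sym}E_C$ is killed by all the derivations $w'\mapsto\zeta(w\wedge w')$, for $w\in E_C$. Therefore
$$Q_\zeta\in\operatorname{Sym}(\operatorname{rad}\zeta).$$

If $n$ is odd, a generic ζ is nondegenerate. So $Q\in S_Z$, and we take $\Psi=Z$.

If $n$ is even, take $\Psi=Z\cup\{\epsilon_1\pm\epsilon_n\}$. This is commutative because $2\epsilon_1$ is not a root. Among the forms whose radical contains $w_1$, a generic one has radical $Cw_1$. By Zariski density, $Q_\zeta\in C[w_1]\subset S_\Psi$ whenever $w_1\in\operatorname{rad}\zeta$.

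It remains to arrange this condition in all active components of a σ-orbit at once. Let the orbit have $f$ components, indexed by $i\in\mathbb Z/f$. In these components, $\sigma^f$ fixes every root of $Z$ and of $M$. For the roots $\alpha\in Z$ in component $0$, the factors of $H$ attached to the orbits $\{\sigma^i\alpha\}$ all have the same logarithm. By Lemma 3.1(3), there are constants $\Omega_i$ such that each $\zeta\in\Lambda_Z$ has the form
$$\zeta(e_{\sigma^i\alpha})=\Omega_i\,\sigma^i(c_\alpha)\quad(i\text{ active}),\qquad c_\alpha\in\mathbb Z_{p^f}.$$

The $c_\alpha$ define an alternating form on $\mathbb Q_{p^f}^{\,n-1}$. Its radical is nonzero because $n-1$ is odd. The group $\mathrm{SL}_{n-1}(\mathbb Z_{p^f})$ is transitive on lines, so it can move the radical to contain $w_1$. This group maps to Γ through the simply connected cover of $M^{\rm der}$, and acts on component $i$ through $\sigma^i$. So the same element works in every active component. Different orbits of components are treated independently. ∎

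## 5. Proof of Theorem A

Part (2) follows from Proposition 2.1, Lemma 3.3 and Proposition 4.1(1). Outside Pfaffian type, part (1) then follows from Lemma 3.2. The argument below proves part (1) in all cases. Write $\rho(Q)=\lim_n\|Q^n\|^{1/n}$ for $Q\in\mathcal D$.

### 5.1. The central action

Let $h$ denote the coordinates on $H_Z$. For $\mathbf m$ supported on $Z$, we have $b_{\mathbf m}\in S_Z$ and $\|b_{\mathbf m}\|=1$. Hence
$$f\longmapsto\exp(\Theta_{\ell(h)})f=\sum_{\mathbf m}\Theta_{b_{\mathbf m}}(f)\,h^{\mathbf m}$$
is integral. As an exponential of commuting derivations, it is multiplicative and respects the group law of $H_Z$. It therefore defines an action of $H_Z$ on $\mathfrak I$ integrating $\mathfrak u^N$, as in [Ho] and [GHH].

By Proposition 2.1, the same formula defines an action on $\operatorname{Spf}W[[t]]$. In period coordinates it is $y\mapsto y+\ell(h)$.

### 5.2. The lower bound

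We show that $|Q(\xi)|\le\|Q\|$ for all $\xi\in\Lambda$ and $Q\in\mathcal D$. By Γ-invariance we may assume that the projection $\zeta\in\Lambda_Z$ of ξ is good.

Let $\mathfrak X'\subset\operatorname{Spf}W[[t]]$ be the subspace $\{t_\alpha=0:\alpha\in Z\}$. The action map $H_Z\times\mathfrak X'\to\operatorname{Spf}W[[t]]$ is an isomorphism on tangent spaces, hence an isomorphism. Define $F\in\mathcal O_C[[t]]$ by
$$F(h\cdot x')=E_\xi(h)E_\xi(x').$$
Then $\partial F/\partial y_\alpha=\zeta(e_\alpha)F$ for $\alpha\in Z\cap\Phi_\mu$. By Lemma 3.3, $F=\exp\langle\xi,y\rangle$ on $\{y_\alpha=0:\alpha\notin\Psi\}$. Since $Q_\zeta\in S_\Psi$,
$$(Q(\partial_y)F)(0)=(Q_\zeta(\partial_y)F)(0)=Q(\xi).$$
Thus $|Q(\xi)|\le\|Q\|$. Applying this to powers of $Q$ gives $|Q|_\Lambda\le\rho(Q)$.

### 5.3. The upper bound

We use Kaplansky's theorem [Ka]: polynomials are uniformly dense in the continuous $C$-valued functions on any compact subset of $C^d$.

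Let χ be a bounded character of $(\mathcal D,\|\cdot\|)$. We must show that $|\chi(Q)|\le|Q|_\Lambda$ for all $Q\in\mathcal D$. By Lemmas 3.2 and 3.3, the restriction of χ to $S_Z$ is evaluation at some $\zeta\in\Lambda_Z$. Again we may assume that ζ is good.

Put $z_\alpha=e_\alpha-\zeta(e_\alpha)$ for $\alpha\in Z\cap\Phi_\mu$, and write
$$Q=Q_\zeta+\sum_\alpha R_\alpha z_\alpha,\qquad R_\alpha\in S.$$
Choose real numbers $r>\|Q_\zeta\|$ and $c>\max\|R_\alpha\|$. By (2.3), every $a\in\mathcal D$ satisfies
$$\|Qa\|\le\max\big(r\|a\|,\ c\max_\alpha\|z_\alpha a\|\big).\tag{5.1}$$

Approximate the indicator function of a small ball around ζ by a polynomial, and normalize its value at ζ. This gives $b\in S_Z$ with
$$b(\zeta)=1,\qquad |b|_\Lambda\le1,\qquad |z_\alpha b|_\Lambda\le r/c .$$
On $S_Z$ we already know that $\rho=|\cdot|_\Lambda$. So $\rho(b)\le1$ and $\rho(z_\alpha b)\le r/c$. Iterating (5.1) gives
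$$\|(Qb)^n\|\le\max_{|\mathbf j|\le n}\ r^{\,n-|\mathbf j|}c^{|\mathbf j|}\,\Big\|b^{\,n-|\mathbf j|}\prod_\alpha(z_\alpha b)^{j_\alpha}\Big\|.$$
It follows that $\rho(Qb)\le r$. Since $\chi(b)=1$, we get $|\chi(Q)|\le r$. Letting $r$ decrease, and using $Q_\zeta\in S_\Psi$, we obtain
$$|\chi(Q)|\le\|Q_\zeta\|=\|Q_\zeta\|_H .$$

Apply this inequality to $Q^n$ and use Lemma 3.2. It gives $|\chi(Q)|\le|Q_\zeta|_\Lambda$. Finally $|Q_\zeta|_\Lambda\le|Q|_\Lambda$, because $\Lambda=\Lambda_Z\times\Lambda_{\Phi_\nu\setminus Z}$. ∎

## 6. Proof of Theorem B

Call a finite generating family $\mathbf Q=(Q_1,\dots,Q_d)$ of $\mathcal D$ *small* if $|Q_i|_\Lambda<1$ for all $i$. The affinoid
$$X_{\mathbf Q}=\{|Q_1|\le1,\dots,|Q_d|\le1\}\subset X^{\rm an}$$
is then a neighbourhood of Σ.

These affinoids form a basis of neighbourhoods of Σ. By Kaplansky's theorem, $\mathcal D$ has dense image in $\mathrm{Cont}(\Sigma,C)$, whose Berkovich spectrum is Σ. So for $z\in X^{\rm an}\setminus\Sigma$ there is $Q\in\mathcal D$ with $|Q|_\Lambda<|Q(z)|$. After scaling, $|Q|_\Lambda<1<|Q(z)|$. The $X_{\mathbf Q}$ thus form a filtered family of compact sets with intersection Σ, which proves the claim.

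For a small family, Theorem A(1) gives $c\ge1$ and $0<\lambda<1$ with
$$\|\Theta_{\mathbf Q^{\mathbf n}}\|\le c\,\lambda^{|\mathbf n|}\qquad(\mathbf n\in\mathbb N^d).\tag{6.1}$$
By Proposition 2.1 the constants are the same for all affine opens, so (6.1) holds for every open $\mathfrak S'$.

The ring $\mathcal O(X_{\mathbf Q})$ is the quotient of a Tate algebra by the closure of the ideal of relations among the $Q_i$. Hence
$$\sum a_{\mathbf n}\mathbf Q^{\mathbf n}\longmapsto\sum a_{\mathbf n}\Theta_{\mathbf Q^{\mathbf n}}$$
defines a bounded homomorphism $\mathcal O(X_{\mathbf Q})\to\operatorname{End}(\mathbb V)$. Since $\mathcal D$ is dense in $\mathcal O(X_{\mathbf Q})$, these maps are unique, compatible with one another, and Γ-equivariant.

Now let $\mathfrak S'$ be non-empty and affine. Suppose the action extends continuously to $\mathcal O(\Sigma')$ for a compact set $\Sigma'\subset X(C)$. If $\max_{\Sigma'}|Q|<1$, then $Q^n\to0$ in $\mathcal O(\Sigma')$, so $|Q|_\Lambda<1$ by Theorem A(1). If Σ had a point outside $\Sigma'$, Kaplansky's theorem would give a $Q$ violating this. So $\Sigma\subset\Sigma'$. ∎

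## 7. Proof of Theorem C

Fix a small family $\mathbf Q$, with $c$ and λ as in (6.1). We now write $Qf$ for the action of $Q$ on any of our function spaces. Norms on analytic domains are supremum norms.

### 7.1. Tubes

For $m\ge1$, the map $s$ modulo $p^m$ descends to a finite level $\mathfrak I_j$ of the tower. It gives a section modulo $p^m$ of the smooth map $\mathfrak I_j\times_{\rm Sh}Y\to\mathfrak I_j$. Let $\mathfrak B_m$ be the dilatation along this section, obtained by dividing its local equations by $p^m$. Locally $\mathfrak B_m$ is an affine space over $\mathfrak I_j$, and $s$ factors through it.

Let $\mathcal K_m\subset Y_C^{\rm an}$ be the image of the generic fibre of $\mathfrak B_m$. It is a compact strictly analytic domain, because $\mathfrak I_j\to\mathfrak S$ is finite étale. By étale lifting, its $C$-points are the points of $Y(\mathcal O_C)$ congruent modulo $p^m$ to a point of $s(\mathfrak I(\mathcal O_C))$. Compactness of Γ gives $\bigcap_m\mathcal K_m=\mathcal K$. So every neighbourhood of $\mathcal K$ contains some $\mathcal K_m$ in its interior.

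Let $\widetilde{\mathcal K}_m$ be the preimage of $\mathcal K_m$ in the generic fibre of $\widehat{\mathcal P}$. For an affine $\mathfrak S'$, put $\mathbb T=\mathcal O(\mathfrak T|_{\mathfrak S'})\widehat\otimes C$. Functions bounded by $1$ on the generic fibre of a smooth formal scheme are integral. Pullback through $\mathfrak B_m$ and $\mathfrak B_m\times_Y\mathcal P$ therefore gives maps of norm at most $1$,
$$s^*:\mathcal O(\mathcal K_m)\to\mathbb V,\qquad \iota^*:\mathcal O(\widetilde{\mathcal K}_m)\to\mathbb T .$$
They commute with $\mathcal D$ and with $\mathfrak u_\nu$, respectively.

### 7.2. Functions that are polynomial along $N$

Grade $U(\mathfrak n_C)$ and $\mathcal O(N)$ by ν, with signs chosen so that both lie in non-negative degrees. Let $\mathbb T_j\subset\mathbb T$ be the subspace killed by $U(\mathfrak n_C)_i$ for all $i>j$.

**Lemma 7.1.** *There is $B\ge1$ such that $\|\mathbf Q^{\mathbf n}f\|\le B^{j+1}\lambda^{|\mathbf n|}\|f\|$ for all $j\ge0$, all $f\in\mathbb T_j$ and all $\mathbf n$.*

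*Proof.* The unipotent torsor $\mathfrak T$ is trivial over the affine $\mathfrak I|_{\mathfrak S'}$. A section identifies $\mathbb T$ with $\mathbb V\widehat\otimes\mathcal O(N)$. The space $U(\mathfrak n_C)_i$ acts on the second factor, lowers degrees by $i$, and pairs perfectly with $\mathcal O(N_C)_i$. Hence $\mathbb T_j=\mathbb V\otimes\mathcal O(N)_{\le j}$.

Put $\Delta_i=\Theta_{Q_i}\otimes1$ and $J_i=Q_i-\Delta_i$. Choose $A\ge1$ bounding the norms of the $J_i$ on $\mathbb T$. Each $J_i$ commutes with $\mathfrak n$ and kills $\mathbb T_0=\mathbb V$. If $f\in\mathbb T_j$ and $a\in U(\mathfrak n_C)$ is homogeneous of degree at least $j$, then $af\in\mathbb T_0$. So $aJ_if=J_iaf=0$. Thus $J_i\mathbb T_j\subset\mathbb T_{j-1}$, where $\mathbb T_{-1}=0$.

Expand $\mathbf Q^{\mathbf n}$ as a sum of words in the $\Delta_i$ and $J_i$. On $\mathbb T_j$, only words with $l\le j$ letters of type $J$ survive. Such a word has at most $l+1$ blocks of letters of type Δ. By (6.1), its norm is at most $c^{l+1}A^l\lambda^{|\mathbf n|-l}$. Take $B=cA/\lambda$. ∎

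### 7.3. The estimate on a tube

**Proposition 7.2.** *For every $m_0\ge1$ there are $m\ge m_0$ and $B_1\ge1$ such that*
$$\|\mathbf Q^{\mathbf n}F\|_{\mathcal K_m}\le B_1\lambda^{|\mathbf n|}\|F\|_{\mathcal K_{m_0}}$$
*for all $F\in\mathcal O(\mathcal K_{m_0})$ and all $\mathbf n$.*

*Proof.* Assume $\|F\|\le1$. View $F$ as a function on $\widetilde{\mathcal K}_{m_0}$ killed by $\mathfrak n$. Fix a basis of $\mathfrak g_W$. Algebraic differential operators are bounded on $\mathcal O(\widetilde{\mathcal K}_{m_0})$, so we can choose $A_1\ge1$ bounding the norms of the basis vectors and of the $Q_i$.

We first bound all derivatives of $\mathbf Q^{\mathbf n}F$ along $\mathfrak T$. Let $w\in U(\mathfrak g_C)$ be a product of $l$ basis vectors. Define $\delta_i(a)=aQ_i-Q_ia$ on $U(\mathfrak g_C)$.

Left and right multiplications by elements of $S$ generate a commutative ring of operators on $U(\mathfrak g_C)$. In this ring, each $\delta_i$ lies in the ideal generated by $\operatorname{ad}(\mathfrak u)$. The μ-weights on $U_{\le l}(\mathfrak g_C)$ lie in $[-l,l]$, and $\operatorname{ad}(\mathfrak u)$ preserves this space and lowers weights by one. Hence $\delta^{\mathbf j}(w)=0$ for $|\mathbf j|>2l$. The binomial theorem now gives
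$$w\,\mathbf Q^{\mathbf n}=\sum_{\mathbf j\le\mathbf n,\ |\mathbf j|\le2l}\binom{\mathbf n}{\mathbf j}\,\mathbf Q^{\mathbf n-\mathbf j}\,\delta^{\mathbf j}(w).\tag{7.1}$$
Expanding the commutators shows that $\|\delta^{\mathbf j}(w)F\|\le A_1^{3l}$ for $|\mathbf j|\le2l$.

Since $\mathfrak n$ commutes with the $Q_i$ and kills $F$, for $v_1,\dots,v_r\in\mathfrak n$ we have
$$v_1\cdots v_r\,\delta^{\mathbf j}(w)F=\delta^{\mathbf j}\big(\operatorname{ad}v_1\cdots\operatorname{ad}v_r\,(w)\big)F .$$
Let κ be the largest absolute value of a ν-weight on $\mathfrak g$. For homogeneous $v_i$, the right side vanishes once their total degree exceeds $2\kappa l$. So $\iota^*(\delta^{\mathbf j}(w)F)\in\mathbb T_{2\kappa l}$.

Apply Lemma 7.1 to each term of (7.1), over a finite affine cover of $\mathfrak S$. We obtain
$$\|\iota^*(w\,\mathbf Q^{\mathbf n}F)\|\le B^{2\kappa l+1}A_1^{3l}\lambda^{|\mathbf n|-2l}\le B_1^{\,l+1}\lambda^{|\mathbf n|},\tag{7.2}$$
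with $B_1\ge1$ independent of $w$, $\mathbf n$ and $F$.

Let $z\in\iota(\mathfrak T(\mathcal O_C))$. Choose integral coordinates $x$, centred at $z$, on its residue polydisc in $\mathcal P$. By (F1), each $\partial/\partial x_i$ is an $\mathcal O_C[[x]]$-linear combination of the basis vectors of $\mathfrak g_W$. These basis vectors preserve $\mathcal O_C[[x]]$. So $\partial_x^{\mathbf a}$ is an $\mathcal O_C[[x]]$-linear combination of products $w$ of length at most $|\mathbf a|$.

By (7.2) and the bound $|\mathbf a!|^{-1}\le p^{|\mathbf a|}$, the coefficient of $x^{\mathbf a}$ in $\mathbf Q^{\mathbf n}F$ has absolute value at most
$$(pB_1)^{|\mathbf a|}B_1\lambda^{|\mathbf n|}.$$
Choose $m\ge m_0$ with $|p^m|\le(pB_1)^{-1}$. The closed ball of radius $|p^m|$ about $z$ lies in $\widetilde{\mathcal K}_{m_0}$, and $|\mathbf Q^{\mathbf n}F|\le B_1\lambda^{|\mathbf n|}$ on it. Every $C$-point of $\mathcal K_m$ lifts to one of these balls, because $\mathcal P\to Y$ is smooth. The proposition follows. ∎

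### 7.4. From a tube to a neighbourhood

**Lemma 7.3.** *Let $\mathcal U_0\subset\mathcal U$ be compact strictly analytic domains in $Y_C^{\rm an}$, and let $\varepsilon\in(0,1)$ be rational. There are a compact strictly analytic neighbourhood $\mathcal U'$ of $\mathcal U_0$ in $\mathcal U$ and a constant $c'$ such that*
$$\|f\|_{\mathcal U'}\le c'\,\|f\|_{\mathcal U_0}^{1-\varepsilon}\,\|f\|_{\mathcal U}^{\varepsilon}\qquad(f\in\mathcal O(\mathcal U)).$$

*Proof.* By Raynaud's theory [BL], $\mathcal U$ has an admissible formal model in which $\mathcal U_0$ is the generic fibre of an open subscheme. Take a finite affine cover, and in each member write this open subscheme as a finite union of principal opens. It suffices to treat each resulting pair and take the union of the domains obtained. So we may assume that $\mathcal U$ has model $\operatorname{Spf}A$ and that $\mathcal U_0=\{|h|=1\}$, with $h\in A$.

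The algebra $A/p$ is finitely presented over $\mathcal O_C/p$. Hence $(A/p,h)$ is obtained by flat base change from a noetherian algebra over $\mathcal O_{K'}/p$, for some finite extension $K'/K$. So some power $h^e$ kills all $h$-power torsion in $A/p$. By induction on $n$,
$$f\in A,\quad f\in p^nA\langle h^{-1}\rangle\quad\Longrightarrow\quad h^{en}f\in p^nA .$$
On $\mathcal U'=\{|h|^e\ge|p|^\varepsilon\}$, such an $f$ satisfies $|f|\le|p|^{n(1-\varepsilon)}$. The affinoids are reduced, so the norms defined by $A$ and $A\langle h^{-1}\rangle$ are equivalent to the supremum norms. Rescaling $f$ gives the inequality. ∎

### 7.5. End of the proof

Let $\mathcal U$ be a neighbourhood of $\mathcal K$ as in the definition of $\mathcal N^\dagger$. Choose $\mathcal K_{m_0}$ in its interior, and take $m$ from Proposition 7.2. Let $A_2\ge1$ bound the norms of the $Q_i$ on $\mathcal O(\mathcal U)$. Choose a rational $\varepsilon\in(0,1)$ with $\lambda^{1-\varepsilon}A_2^{\varepsilon}\le1$.

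Apply Lemma 7.3 to $\mathcal K_m\subset\mathcal U$. It gives a neighbourhood $\mathcal U'$ of $\mathcal K$ in $Y_C^{\rm an}$ such that, for all $\mathbf n$ and all $F\in\mathcal O(\mathcal U)$,
$$\|\mathbf Q^{\mathbf n}F\|_{\mathcal U'}\le c'B_1^{1-\varepsilon}\big(\lambda^{1-\varepsilon}A_2^{\varepsilon}\big)^{|\mathbf n|}\|F\|_{\mathcal U}\le c'B_1\|F\|_{\mathcal U}.$$
Therefore
$$\Big(\sum a_{\mathbf n}\mathbf Q^{\mathbf n},\,F\Big)\longmapsto\sum a_{\mathbf n}\mathbf Q^{\mathbf n}F$$
defines a bounded bilinear map $\mathcal O(X_{\mathbf Q})\times\mathcal O(\mathcal U)\to\mathcal O(\mathcal U')$. By §6, the $X_{\mathbf Q}$ are cofinal among neighbourhoods of Σ.

It remains to check compatibility as $\mathbf Q$ and $\mathcal U$ vary, associativity, Γ-equivariance and compatibility with $s^*$. After shrinking the target neighbourhood, each is an identity between bounded multilinear maps of Banach spaces. Each holds when the functions on $X$ lie in $\mathcal D$, which is dense in $\mathcal O(X_{\mathbf Q})$. So each holds in general. The same density gives uniqueness. ∎
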